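\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\heit}{ht}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\str}{STr}
\DeclareMathOperator{\zhu}{Zhu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
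\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vac}{{\left|0\right>}}

\title{Modularity of Relatively Cofinite Vertex Algebras without a Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study modules of a vertex (super)algebra twisted by a one parameter group of automorphisms which need not be generated by a current. Assuming finite strong generation and cofiniteness relative to the group, we prove that conformal weights are quadratic in the twist parameter, and that supertrace functions are meromorphic and generate finite dimensional spaces under the Jacobi group. If the twisted Zhu algebra is semisimple, these functions transform among themselves by constant matrices. This extends the modularity theorem of Arakawa and van Ekeren from inner to outer symmetries. As an application we obtain a formula of Weyl type for characters of untwisted modules.
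\end{abstract}

\maketitle

\section{Introduction}

The character of a vertex algebra module can often be refined by a second variable recording a conserved charge, and the refined series tend to be Jacobi forms. The usual explanations of this require the charge to be the zero mode of a current. In this paper we show that the current can be dispensed with.

Zhu \cite{Z96} proved that the trace functions of a rational $C_2$-cofinite vertex algebra span a representation of $SL_2(\Z)$. Arakawa and van Ekeren \cite{AE19} considered a vertex superalgebra $V$ that is rational and cofinite only relative to a current $h$, where $[h_\la h]=k\la\vac$ and $L_1h=-\varkappa\vac$. To each irreducible $h$-stable module $M$ they attached the function
\[
F^h_M(\tau,z|u)=\str_M u_0\,e^{2\pi i z(h_0-\varkappa/2)}q^{L_0-c/24}.
\]
Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ and $\ga=c\tau+d$, and put $h_{[1]}=\sum_{j\geq1}(-1)^{j-1}h_j/j$. Their Theorem 1.2, stated there for $k=2$, asserts that
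\begin{align}\label{AE}
F^h_M\Big(A\tau,\frac z\ga\,\Big|\,\ga^{-L_{[0]}}e^{-czh_{[1]}/\ga}u\Big)=e^{\pi ikcz^2/\ga}\sum_{M'}\rho_{M,M'}(A)F^h_{M'}(\tau,z|u)
\end{align}
wherever both sides converge. It assumes that the specialisations at $u=\vac$ are already known to be modular invariant and linearly independent. Arakawa, van Ekeren and Li \cite{AEL26} recently removed these two assumptions for finitely strongly generated vertex algebras, and relaxed cofiniteness to a condition on symplectic leaves. For the rational $C_2$-cofinite case see \cite{Miy00,KM15}.

All of these works use the current in an essential way. It supplies the number $k$, it identifies twisted with untwisted modules through Li's operators, and it gives a differential equation in $z$. But many symmetries have no current. The symplectic fermions \cite{Kau00} and the triplet algebras \cite{AM08,ALM13}, for instance, carry actions of $SL_2(\C)$ and have no nonzero even vector of weight $1$. For such symmetries the orbifold theorems of \cite{DLM00,E13} treat one pair of commuting automorphisms of finite order at a time, and do not say how the result varies with the pair.

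\begin{defn}
Let $(V,\om)$ be a conformal vertex superalgebra with integer conformal weights. A \emph{charge} is an even derivation $J$ of $V$, semisimple with integer eigenvalues, such that $J\om=0$. We write $V^\al$ for its eigenspaces and put $V^+=\bigoplus_{\al\neq0}V^\al$.
\end{defn}

Throughout the paper we make two assumptions.
\begin{itemize}
\item[(H1)] $V$ is \emph{cofinite relative to $J$}, i.e., $\dim V/(V_{(-2)}V+V_{(-1)}V^+)<\infty$.
\item[(H2)] $V$ is strongly generated by finitely many homogeneous vectors $a^i$, whose weights $\D_i$ and charges $\al_i$ satisfy $\D_i+s_0\al_i>0$ for some fixed $s_0\in\Q$.
\end{itemize}
Both hold for every charge on a $C_2$-cofinite algebra of CFT type. Let $N$ be the least common multiple of the nonzero $\al_i$. Fix a countable algebraically closed field $\F\subset\C$ over which all these data are defined, and call a real number \emph{generic} if it is transcendental over $\F$.

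Let $\si\in(0,1/N)$ be generic. We consider twisted modules in which $a\in V^\al_\D$ acts by a field $\sum_{m\in\Z}a_mx^{-m+\si\al-\D}$. Let $\X$ be a set of representatives, up to change of parity, of the irreducible positive energy modules of this kind. We omit those isomorphic to their own parity shift, since all their supertraces vanish. If $h_M$ is the lowest conformal weight of $M\in\X$, then $M=\bigoplus_{n,j\in\Z}M_{n,j}$, where $L_0$ acts on $M_{n,j}$ by $h_M+n+\si j$.

For $k\in\Q$ and $l,m\in\Z$ we define operations on functions of $(\tau,z,\si)\in\HH\times\C^2$, linear in $u\in V^0$, by
\begin{align*}
(F|A)(\tau,z,\si|u)&=e^{-\pi ikcz^2/\ga}\,F\big(A\tau,\ z/\ga,\ \ga\si-cz\ \big|\ \ga^{-L_{[0]}}u\big),\\
(F|[l,m])(\tau,z,\si|u)&=q^{kl^2/2}y^{kl}\,F(\tau,\ z+l\tau+m,\ \si+l\ |\ u).
\end{align*}
Our first theorem needs neither a current nor any semisimplicity.

\begin{thm}\label{thmA}
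Assume \textup{(H1)} and \textup{(H2)}. Then $\X$ is finite, and the following hold for each $M\in\X$.
\begin{enumerate}
\item There are $k_M,\la_M,\mu_M\in\Q$ such that $h_M-\frac c{24}=\frac12k_M\si^2+\la_M\si+\mu_M$. For $u\in V^0$ defined over $\F$, all the numbers $\str_{M_{n,j}}u_0$ lie in $\F[\si]$.
\item Regard these numbers as polynomials in a variable $\si$, and extend linearly in $u$. The series
\[
F_M(\tau,z,\si|u)=\sum_{n,j}\big(\str_{M_{n,j}}u_0\big)\,q^{n+\mu_M}y^{j+\la_M}
\]
is polynomial in $\si$ and converges absolutely for $0<N\Imm z<\Imm\tau$. It extends meromorphically to all $(\tau,z)\in\HH\times\C$, with poles only where $Nz\in\Z+\Z\tau$.
\item Take $k=k_M$ in the operations above. Then $F_M|[l,0]$ is a $\Q$-linear combination of the $F_{M'}$ with $k_{M'}=k_M$.
\item The function $F_M$ lies in a finite dimensional space stable under all the operations $|A$ and $|[l,m]$.
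\end{enumerate}
\end{thm}

We call $V$ \emph{rational relative to $J$} if the twisted Zhu algebra $\zhu_\si(V)$ is semisimple. Neither this condition nor the functions $F_M$ depend on the choice of generic $\si\in(0,1/N)$.

\begin{thm}\label{thmB}
Assume in addition that $V$ is rational relative to $J$. Then there is a representation $\rho$ of $SL_2(\Z)$ such that
\[
F_M|A=\sum_{M'\in\X}\rho_{M,M'}(A)\,F_{M'}\qquad\text{for all $M\in\X$ and $A\in SL_2(\Z)$}.
\]
One has $\rho_{M,M'}=0$ unless $k_M=k_{M'}$, and the kernel of $\rho$ is a congruence subgroup.
\end{thm}

For $z=\si\tau+\beta$, the function $q^{k_M\si^2/2}F_M$ is the usual orbifold trace for the automorphisms $e^{2\pi i\si J}$ and $e^{2\pi i\beta J}$. The theorems thus show that these traces assemble into Jacobi forms, and that the normalised modular matrices are independent of $(\si,\beta)$. If $J=h_0$ then $F_M(\tau,z,\si|u)=F^h_M(\tau,z|e^{\si h_{[1]}}u)$, and Theorem \ref{thmB} at $\si=0$ is (\ref{AE}), now valid on all of $\HH\times\C$. See Section \ref{sec.examples}.

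When $J$ is not inner, characters of untwisted modules need not be Jacobi forms. They can nevertheless be expressed through the Jacobi forms $\chi_M(\tau,z)=F_M(\tau,z,\si|\vac)$, which do not depend on $\si$.

\begin{cor}\label{corC}
Let $V$ be as in Theorem \ref{thmB}. Let $E$ be an untwisted module with a compatible $\Z$-grading $J$, on which $L_0$ is semisimple with finite dimensional eigenspaces and spectrum in $h_E+\Z_{\geq0}$. Then there are $r_M\in\Q(y)$ such that, as series in $q$,
\[
\str_E\,y^Jq^{L_0-c/24}=\sum_{M\in\X}r_M(y)\,y^{-\la_M}\chi_M(\tau,z).
\]
\end{cor}

Formulas of this shape are known for the triplet algebras and their higher rank analogues from free field realisations \cite{FT10}. The view of twisted modules as a family over a space of flat connections appears in \cite{CDGG24}.

We now describe the proof. Zhu's recursion yields a differential equation only along the lines $z=\si\tau+\beta$, and a priori the modules depend on $\si$ through arbitrary algebraic functions. We replace the missing equation by arithmetic. In Section \ref{sec.wall} we show that supertraces can be continued across the lines $N\Imm z\in\Z\Imm\tau$. The congruence $\str X^p\equiv(\str X)^p \pmod p$ forces the continuation to be a rational combination of supertraces. This gives a symmetry $\si\mapsto\si+1$, which excludes poles and branch points in $\si$. In Section \ref{sec.jacobi} polynomiality in $\si$ turns the single differential equation into a system of finite rank. In Section \ref{sec.rational} we obtain Theorem \ref{thmB} up to a unipotent correction. We remove the correction by comparing weights of modular forms modulo $p$, using the unbounded denominators theorem \cite{CDT25}.

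Three limitations should be noted. Condition (H2) is not imposed in \cite{AE19}, although it holds in all the applications made there. We do not treat the weaker finiteness condition of \cite{AEL26}. And we do not know whether $k_M$ is independent of $M$ when $V$ is simple and $J$ is not inner.

\emph{Notation.} We write $\HH$ for the upper half plane, $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$, $\delta_1=y\partial_y$ and $\delta_2=q\partial_q$. For $\nu=(n,j)\in\Z^2$ we put $\langle s,\nu\rangle=n+sj$. The letter $c$ is the central charge in the expression $c/24$, and otherwise an entry of $A$. The algebraic closure of $\F(\si)$ in $\C$ is denoted $K$.

\section{Preliminaries on Vertex Algebras}

\subsection{Twisted Modules}

We use Zhu's second vertex algebra structure, normalised without factors of $2\pi i$:
\[
Y[a,w]=Y(e^{wL_0}a,e^w-1)=\sum_na_{[n]}w^{-n-1}.
\]
Its conformal vector is $\widetilde\om=\om-\frac c{24}\vac$ and its grading operator is $L_{[0]}$. It is isomorphic to the original structure by a map built from Virasoro modes \cite{Z96}, and this map commutes with $J$. So (H1) and (H2) hold for it. From now on generators and weights refer to this structure. The \emph{height} $\heit$ is a fixed positive multiple of $\D+s_0\al$ taking integer values. By (H2) the weight spaces of $V^0$ are finite dimensional, and they vanish in negative weight. When discussing modules we work over $K$.

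\begin{defn}
A \emph{module} is a $\Z^2$-graded superspace $M$ with operators $a_m$ of degree $(-m,\al)$, for $a\in V^\al$ and $m\in\Z$, linear in $a$ and of the same parity. We require that $\vac_m=\delta_{m,0}$, that each vector be killed by $a_m$ for $m\gg0$, and that
\begin{align}\label{bor}
\big(\res_wf(w)e^{-\si\al w}Y[a,w]b\big)_m=\sum_rf^+_r\,a_rb_{m-r}-(-1)^{|a||b|}\sum_rf^-_r\,b_{m-r}a_r
\end{align}
for all $f\in\Q[e^{\pm w},(e^w-1)^{-1}]$. Here $\sum f_r^+e^{rw}$ and $\sum f_r^-e^{rw}$ are the expansions of $f$ in $|e^w|>1$ and $|e^w|<1$.
\end{defn}

Equation (\ref{bor}) is the twisted Borcherds identity in the coordinate $w$. We denote by $\U$ the tensor algebra on the space of modes, and by $\U_0$ its part of degree $(0,0)$.

The points of $\frac1N\Z$ are called \emph{walls} and the complementary intervals \emph{chambers}. We put $I_0=(0,1/N)$. Given a chamber $I$, a mode $a^i_m$ of a generator is \emph{raising}, \emph{neutral} or \emph{lowering} according as $-m+s\al_i$ is positive, zero or negative for $s\in I$. An \emph{$I$-module} is a module generated by its \emph{top} $M_{0,0}$, such that the lowering modes kill the top. It is important that $\si$ is not required to lie in $I$.

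\begin{lemma}\label{lattice}
Let $M$ be an $I$-module.
\begin{enumerate}
\item $M$ is spanned by products of raising modes applied to the top. In particular $M_\nu\neq0$ implies $\langle s,\nu\rangle\geq0$ for all $s\in\overline I$.
\item Suppose the top is finite dimensional. Then so is each $M_\nu$. For any finite set $S\subset V$ there is a finitely generated ring $R\subset K$ such that the modes of the vectors in $S$ preserve a graded $R$-submodule which spans $M$ and has finitely generated components.
\item Suppose moreover that $M$ is simple, and let $u\in V^0$. Then the supertraces and the traces of $u_0$ on all the $M_\nu$ lie in one finitely generated abelian group.
\end{enumerate}
\end{lemma}

By (2), for each $x\in\U_0$ the eigenvalues of $x$ on all the $M_\nu$ are integral over one finitely generated ring.

\begin{proof}
A \emph{word} is a product of modes of generators, and its height is the sum of the heights of these generators. We claim that for homogeneous $v\in V$ there is a finitely generated subgroup $\La_v\subset K$ with the following property: for all $m$ and $\xi\in M$, the vector $v_m\xi$ is a sum of words of height at most $\heit(v)$ applied to $\xi$, with coefficients in $\La_v$. It is enough to treat $v=a^i_{[-n]}b$ with $n\geq1$. Take $f=(e^w-1)^{-n}$ in (\ref{bor}). The $f_r^\pm$ are integers, and the left side is $v_m$ plus the $m$-th mode of a fixed vector of smaller height. The claim follows by induction.

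Taking $f=e^{rw}$ gives
\begin{align}\label{comm}
[a_r,b_{m-r}]=\sum_{l\geq0}\frac{(r-\si\al)^l}{l!}(a_{[l]}b)_m.
\end{align}
Hence $[a^i_r,a^j_{r'}]\xi$ is a sum of words of height less than $\heit(a^i)+\heit(a^j)$ applied to $\xi$, with coefficients in a finitely generated group $\La$ independent of $r,r',\xi$. In a word applied to the top, move the rightmost letter that is not raising to the right end. Induction on height proves (1).

Now fix a finite homogeneous basis of the top. Enlarge $\La$ to contain $1$, the matrix entries of the neutral modes on the top, and the groups $\La_v$ for the vectors in $S$ and for $u$. Write $\La^n$ for the group generated by products of $n$ elements of $\La$, with $\La^0=\Z$ and $\La^n=0$ for $n<0$. Let $\xi_a$ run over the raising words applied to basis vectors, and let $H_a$ be their heights. There are finitely many $\xi_a$ in each degree. In the reordering above, each factor from $\La$ comes with a drop in height. So a word of height $H$ applied to a basis vector lies in $\sum_a\La^{H-H_a}\xi_a$. This proves (2) with $R=\Z[\La]$.

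For (3) we may take $u$ even and homogeneous. With $d=\heit(u)+1$ we have $u_0\xi_a\in\sum_b\La^{d+H_a-H_b}\xi_b$. Let $t$ be an indeterminate. Then $t^du_0$ preserves the span of the $t^{H_a}\xi_a$ over the graded ring $\Z[t\La]$. So $t^d$ times any eigenvalue of $u_0$ is integral over this ring. Since $M$ is simple, a combination of the $\xi_a$ of degree $\nu$ vanishes exactly when all words of degree $-\nu$ kill it. This is a linear condition over $\Q(\La)$, so the traces in question lie in $\Q(\La)$. After multiplication by $t^d$ they therefore lie in the degree $d$ part of the normalisation of $\Z[t\La]$. The normalisation is a finite module over $\Z[t\La]$, so this part is finitely generated over $\Z$.
\end{proof}

\begin{lemma}\label{single}
Let $s,\ell\in\R$ and $x\in\U_0$. There is $u\in V^0$ such that $x=u_0$ on $M_\nu$ whenever $\langle s,\nu\rangle\leq\ell$ and $M$ is a module supported in $\langle s,\cdot\rangle\geq0$.
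\end{lemma}

\begin{proof}
By induction it suffices to replace a product $a_rb_{m-r}$ by a single mode on these $M_\nu$. For large $R$ they are killed by $a_{r'}$ if $r'\geq R$, and by $b_{m-r'}$ if $r'\leq-R$. Use (\ref{bor}) with a function $f$ such that $f^-_{r'}=0$ for $r'<R$ and $f^+_{r'}=\delta_{r,r'}$ for $r'>-R$.
\end{proof}

\subsection{Relative Cofiniteness}

\begin{lemma}\label{span}
There are finitely many homogeneous vectors $u_j\in V^0$, defined over $\F$, which span $V^0$ modulo the vectors $a^i_{[-n]}b$ such that either $n\geq2$, or $n=1$ and $\al_i\neq0$.
\end{lemma}

\begin{proof}
Filter $V$ by the sum of the heights of the generators occurring in a monomial. The associated graded algebra is supercommutative \cite{Li04}. A vector whose filtration degree is less than its height is a combination of monomials having a factor $a^i_{[-n]}$ with $n\geq2$. It follows that $V_{[-2]}V+V_{[-1]}V^+$ lies in the span of the monomials having a factor of the stated kind. By induction on the filtration such a factor can be moved to the front. Now apply (H1).
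\end{proof}

Let $B_I$ be the quotient of $\U_0$ by the common annihilator of the tops of all $I$-modules. By Lemma \ref{single} it is spanned by zero modes. In (\ref{bor}) take $a=a^i$, $b\in V^{-\al_i}$, $m=0$ and
\[
f=\partial_w^{\,n-1}\big(e^{\lceil s\al_i\rceil w}/(e^w-1)\big),\qquad s\in I,
\]
with $n$ as in Lemma \ref{span}. The right side kills every top. The left side is the zero mode of a nonzero multiple of $a^i_{[-n]}b$ plus terms of lower weight. So $B_I$ is spanned by the zero modes of the $u_j$, and is finite dimensional.

As usual, passing to the top gives a bijection between simple $I$-modules and simple $B_I$-supermodules. Let $\X_I$ be a set of representatives, up to parity, of those not isomorphic to their parity shift. It is finite, and the supertraces on the tops of its members are linearly independent. We write $h_M$ for the eigenvalue of $\om_0$ on the top. These objects depend only on the $\F$-form of $V$ and the abstract field $K$, and not on the embedding of $K$ in $\C$.

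The twisted Zhu algebra $\zhu_\si(V)$ is the quotient of $V^0$ by the vectors $\res_wf_\al(w)e^{-\si\al w}Y[a,w]b$, for $a\in V^\al$ and $b\in V^{-\al}$, where
\begin{align}\label{zhurel}
f_\al=\frac{e^{\lceil\si\al\rceil w}}{e^w-1}\quad(\al\neq0),\qquad f_0=\frac{e^w}{(e^w-1)^2}.
\end{align}
By \cite[Section 2]{DK06} it is an associative superalgebra with supercommutator induced by $a_{[0]}b$. It acts by zero modes on the lowest piece of each positive energy twisted module, and all its modules arise in this way. Since $\si\in I_0$, Lemma \ref{lattice} gives $\zhu_\si(V)=B_{I_0}\otimes_K\C$, and we may identify $\X$ with $\X_{I_0}$.

\subsection{Trace Functions and Conformal Blocks}

The following is a variant of the recursions of \cite{Z96,DLM00,MTZ08}. Put
\[
P_\al(w)=\frac1{e^w-1}-\sum_{r<0}\frac{e^{rw}}{1-q^ry^{-\al}}-\sum_{r\geq0}\frac{q^ry^{-\al}e^{rw}}{1-q^ry^{-\al}},
\]
where for $\al=0$ the term $r=0$ is omitted and $\frac12$ is added. Let $\vartheta$ be the odd theta function of the lattice $2\pi i(\Z+\Z\tau)$. Then $P_0=\vartheta'/\vartheta$, and for $\al\neq0$
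\[
P_\al(w)=\frac{\vartheta'(0)\,\vartheta(w-2\pi i\al z)}{\vartheta(w)\,\vartheta(-2\pi i\al z)}.
\]
We consider two conditions on a linear function $\phi$ of $u\in V^0$ which vanishes on odd vectors and depends on $\tau$, with $z=\si\tau+\beta$:
\begin{align}
\phi\big(\res_wf(w)e^{-\si\al w}Y[a,w]b\big)&=0\qquad(a\in V^\al,\ b\in V^{-\al}),\label{B1}\\
\frac1{2\pi i}\frac d{d\tau}\phi(u)&=\phi\big(\res_wP_0(w)Y[\widetilde\om,w]u\big).\label{B2}
\end{align}
In (\ref{B1}), $f$ runs over the $\partial_w^nP_\al$ with $n\geq0$, except that $P_0$ itself is replaced by $1$. For $(\si,\beta)\in\R^2\setminus\Q^2$, the holomorphic solutions are called \emph{blocks at $(\si,\beta)$}.

\begin{lemma}\label{covariance}
These conditions depend only on $(\si,\beta)$ modulo $\Z^2$. If $\phi$ satisfies them at $(\si,\beta)A^{-1}$, then $\phi(A\tau|\ga^{-L_{[0]}}u)$ satisfies them at $(\si,\beta)$.
\end{lemma}

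\begin{proof}
The functions $f(w)e^{-\si\al w}$ span the meromorphic functions which have poles only on the lattice and have multipliers $e^{-2\pi i\al\si}$ and $e^{2\pi i\al\beta}$ along $2\pi i$ and $2\pi i\tau$. This description is covariant under $w\mapsto w/\ga$. For (\ref{B2}) use $P_0(w/\ga;A\tau)=\ga P_0(w;\tau)+cw/2\pi i$. As in \cite{Z96}, the last term cancels the derivative of $\ga^{-L_{[0]}}$.
\end{proof}

\begin{lemma}\label{recursion}
Let $M\in\X_I$. The series $Z_M(u)=\sum(\str_{M_{n,j}}u_0)q^ny^j$ satisfies \textup{(\ref{B1})}, where $P_\al$ is expanded in monomials that are positive for a fixed irrational $s\in I$. It satisfies \textup{(\ref{B2})} with the operator on the left replaced by $\delta_2+\si\delta_1+h_M-c/24$.
\end{lemma}

\begin{proof}
For $x\in\U_0$ put $T(x)=\sum(\str_{M_{n,j}}x)q^ny^j$. Symmetry of the supertrace gives
\[
(-1)^{|a||b|}T(b_{-r}a_r)=q^ry^{-\al}T(a_rb_{-r}).
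\]
Together with (\ref{comm}) this yields
\[
(1-q^ry^{-\al})T(a_rb_{-r})=Z_M\big(\res_we^{rw}e^{-\si\al w}Y[a,w]b\big).
\]
The case $r=\al=0$ is the relation for $f=1$. Substituting the other cases into (\ref{bor}), applied to $\partial_w^n(e^w-1)^{-1}$, gives the remaining relations. When $n=\al=0$ the term $T(a_0b_0)$ is left over, and for $a=\widetilde\om$ this gives (\ref{B2}).
\end{proof}

Give the coefficient of $w^{l-1}$ in $P_\al$ weight $l$, and give $\si,\delta_1,\delta_2$ weights $1,1,2$. Let $\RR$ be the graded polynomial ring over $\F$ in symbols for the coefficients of positive weight of $P_0$ and the $P_{\al_i}$, and for all their derivatives under $\delta_1$ and $\delta_2$. An element of weight $l$ defines a meromorphic function whose poles have order at most $l$ and lie on
\[
\mathcal P=\{(\tau,z)\mid Nz\in\Z+\Z\tau\}.
\]
For each chamber $I$ this function has an expansion supported in the cone of Lemma \ref{lattice}(1). By Lemma \ref{span} and induction on weight, the relations (\ref{B1}) with $a=a^i$ imply
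\begin{align}\label{reduce}
\phi(u)=\sum_jb_j(u)\phi(u_j).
\end{align}
For homogeneous $u$ defined over $\F$, the coefficient $b_j(u)\in\RR[\si]$ has weight $\D(u)-\D(u_j)$ and is independent of $\phi$. In particular the right side of (\ref{B2}) at $u=u_i$ equals $\sum_jC_{ij}\phi(u_j)$, where $C_{ij}\in\RR[\si]$ has weight $\D(u_i)+2-\D(u_j)$.

\section{Wall Crossing}\label{sec.wall}

\subsection{Two Arithmetic Lemmas}

The first lemma is a version of the trace argument of \cite[Remark 6.3.2]{CDT25}.

\begin{lemma}\label{conj}
Let $f$ be a series whose coefficients lie in a finitely generated subgroup of $\C$. Then $f$ is a linear combination of series with integer coefficients, each of which is a linear combination of conjugates of $f$ under $\aut\C$.
\end{lemma}

\begin{proof}
Write $f=\sum_{a=1}^ne_af_a$, where $e_1,\dots,e_n$ is a basis of the group. The span of the conjugates of $(e_a)\in\C^n$ is stable under $\aut\C$, so it is defined over $\Q$. As the $e_a$ are independent over $\Q$, it is all of $\C^n$.
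\end{proof}

\begin{lemma}\label{frob}
Let $\overline R$ be the integral closure in $\C$ of a finitely generated ring, and let $\kappa\in\overline R$. If $\kappa^p\in p\overline R$ for almost all primes $p$, then $\kappa=0$. If $\kappa^p-\kappa\in p\overline R$ for almost all $p$, then $\kappa\in\Q$.
\end{lemma}

\begin{proof}
Suppose $\kappa$ is nonzero, respectively irrational. By the Nullstellensatz some homomorphism $\overline R\to\overline\Q$ preserves this property, and its image is integral over some $\Z[1/D]$. The first case is now absurd. In the second, the minimal polynomial of the image of $\kappa$ splits modulo almost all primes, contrary to Chebotarev's theorem.
\end{proof}

\subsection{Continuation across a Wall}

Let $s$ be a wall, with chamber $I$ on its right and $I'$ on its left. Call $\langle s,\nu\rangle$ the \emph{level} of $\nu$. Put $y=q^s\zeta$ and
\[
\mathcal O=K[\zeta^{\pm1},(1-\zeta^N)^{-1}].
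\]
Each element of $\RR$ has an expansion in $\mathcal O[[q^{1/N}]]$, with constant term regular at $\zeta=0$ and $\zeta=\infty$. Expanding its coefficients at $0$ or at $\infty$ gives its expansion for $I$ or for $I'$ respectively. We describe the passage from $I$ to $I'$. The opposite direction is the same with $\zeta$ inverted.

\begin{prop}\label{rational}
For $M\in\X_I$ and $u\in V^0$ one has $Z_M(u)\in\mathcal O[[q^{1/N}]]$.
\end{prop}

\begin{proof}
By (\ref{reduce}) it suffices to treat the vector $(Z_M(u_j))_j=\sum_\ell q^\ell X_\ell(\zeta)$, whose coefficients are Laurent series in $\zeta$. Write $C=\sum q^\ell C_\ell(\zeta)$. Lemma \ref{recursion} gives
\[
\big((\si-s)\zeta\partial_\zeta+\ell+h_M-c/24-C_0\big)X_\ell=\sum_{\ell'>0}C_{\ell'}X_{\ell-\ell'}.
\]
Here $\si\neq s$. The system has a regular singularity at $0$, and its other finite singularities are $N$-th roots of unity. By induction on $\ell$, the series $X_\ell$ converges for $0<|\zeta|<1$ and continues along every path in $\C^\times$ avoiding these roots. The same argument applies to its conjugates under $\aut\C$.

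By Lemmas \ref{lattice}(3) and \ref{conj}, each entry of $X_\ell$ is a combination of integer series with these analytic properties. The P\'olya--Carlson theorem \cite{Car21} says that an integer series convergent in the unit disc is rational unless the unit circle is its natural boundary. So these series are rational, and they lie in $\mathcal O$.
\end{proof}

Let $Z'_M(u)$ be the series obtained by expanding each coefficient of $Z_M(u)$ at $\zeta=\infty$. Given finitely many elements of $\mathcal O$, a common power of $1-\zeta^N$ makes them Laurent polynomials, and the inverse of this power has integer expansions at $0$ and $\infty$. This shows:
\begin{itemize}
\item[($*$)] each coefficient of the expansion at one end is a finite integer combination of coefficients of the expansion at the other, and one combination serves for all the given elements.
\end{itemize}

\begin{prop}\label{crossing}
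For $M\in\X_I$, the series $Z'_M$ is a finite $\Q$-linear combination of series $q^ny^jZ_{M'}$, where $M'\in\X_{I'}$ and $h_{M'}=h_M+n+\si j$.
\end{prop}

\begin{proof}
Let $x\in\U_0$. By Lemma \ref{single} and Proposition \ref{rational}, the series $\sum(\str_{M_{n,j}}x)q^ny^j$ lies in $\mathcal O[[q^{1/N}]]$. Let $t_\nu(x)$ be the coefficients of its expansion at $\infty$. The $t_\nu$ are even linear forms with the following properties.
\begin{enumerate}
\item[(i)] $t_{\nu+\nu'}(xx')=(-1)^{|x||x'|}t_\nu(x'x)$ if $x$ has degree $\nu'$ and $x'$ has degree $-\nu'$.
\item[(ii)] $t_\nu(\om_0x)=(h_M+\langle\si,\nu\rangle)t_\nu(x)$.
\item[(iii)] $t_\nu=0$ in negative level, and in each level $t_{n,j}=0$ for $j\gg0$.
\item[(iv)] There are an integer $D>0$ and finitely many modules $E$, each a simple $I$-module or $I'$-module with shifted grading and supported in nonnegative levels, such that on any finite subset of $\U_0$ the form $Dt_\nu$ agrees with an integer combination of forms $\str_{E_{\nu'}}$ with $\nu'$ of the same level as $\nu$.
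\end{enumerate}
Indeed (i) and (ii) express identities of rational functions, and (iv) is ($*$). The bound in (iii) is uniform in $x$ by Lemma \ref{single} and (\ref{reduce}), since all the $b_j(u)$ have expansions supported in the cone of $I'$.

Now let $(t_\nu)$ be any nonzero family satisfying (i)--(iv). Order $\Z^2$ first by level and then by $-j$. By (iii) there is a least $\nu$ with $t_\nu\neq0$. Extend $t_\nu$ by zero to the other degrees of $\U$, and put
\[
W=\U/\{x\mid t_\nu(x'x)=0\text{ for all }x'\}.
\]
By (i), $W$ vanishes in degrees that are negative for this order. These include the degrees of the lowering modes of $I'$. On vectors of bounded level, in a module supported in nonnegative levels, the sums in (\ref{bor}) can be truncated at a uniform point. So (iv) shows that the module axioms hold in $W$. Thus $W$ is an $I'$-module, and $t_\nu$ factors through $B_{I'}$.

Let $x\in\U_0$ be even. By Lemma \ref{lattice}(2) its eigenvalues on the modules $E$ lie in a ring $\overline R$ as in Lemma \ref{frob}. Applying (iv) to $\{x,x^p\}$ gives, for every prime $p$,
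\[
Dt_\nu(x^p)\equiv(Dt_\nu(x))^p\pmod{p\overline R}.
\]
By Lemma \ref{frob}, $t_\nu$ vanishes on even nilpotent elements of $B_{I'}$ and is rational on even idempotents. It therefore descends to the semisimple quotient of $B_{I'}$. There, by (i), it is a combination of supertraces on simple modules. Since idempotents lift, we obtain
\[
t_\nu=\sum_{M'\in\X_{I'}}\kappa_{M'}\str_{M'_{0,0}},\qquad\kappa_{M'}\in\Q.
\]
By (ii), $h_{M'}=h_M+\langle\si,\nu\rangle$ whenever $\kappa_{M'}\neq0$.

Subtract from $(t_\nu)$ the corresponding combination of supertraces on the modules $M'$, with gradings shifted by $\nu$. Properties (i)--(iv) persist and the least index increases. The set $\X_{I'}$ is finite and $\nu\mapsto\langle\si,\nu\rangle$ is injective, so only finitely many least indices can occur. The process therefore ends with the zero family.
\end{proof}

\subsection{Dependence on the Twist}

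\begin{prop}\label{poly}
Let $I$ be any chamber and $M\in\X_I$. Then $h_M-c/24=\frac12k_M\si^2+\la_M\si+\mu_M$ with $k_M,\la_M\in\Q$ and $\mu_M\in\F$. There is an integer $d$ such that, for all homogeneous $u\in V^0$ defined over $\F$ and all $\nu$, the number $\str_{M_\nu}u_0$ is a polynomial in $\F[\si]$ of degree at most $\D(u)+d$.
\end{prop}

\begin{proof}
Let $\Omega\subset K$ be the $\F[\si]$-module generated by $1$, the $h_M$ and all these supertraces, for all $M\in\X_I$. It is finitely generated by Lemma \ref{lattice}(3) and (\ref{reduce}).

Choose $\theta\in\aut(K/\F)$ with $\theta\si=\si+1$. Replacing the operator $a_m$ by $a_{m+\al}$ makes $M$ a module with twist parameter $\si-1$. Extending scalars along $\theta$ restores the parameter $\si$. We obtain a simple $(I-1)$-module $M^\theta$ with
\begin{align}\label{shift}
h_{M^\theta}=\theta h_M,\qquad\str_{M^\theta_{n+j,j}}u_0=\theta\big(\str_{M_{n,j}}u_0\big).
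\end{align}
Iterate this $m$ times, and then cross the walls from $I-m$ back to $I$. Proposition \ref{crossing} and ($*$) show that $\theta^m(\str_{M_\nu}u_0)\in\Omega$. A nonzero series has a nonzero continuation, so also
\begin{align}\label{hshift}
\theta^mh_M\in h_{M'}+\Z+\Z\si\qquad\text{for some }M'\in\X_I.
\end{align}

Suppose $\xi\in K$ and $\theta^m\xi\in\Omega$ for all $m\geq0$. The finite poles and branch points of the algebraic functions in $\Omega$ lie over a fixed finite subset of $\F$. Those of $\theta^m\xi$ are the translates by $-m$ of those of $\xi$. So $\xi$ has none, and $\xi\in\F[\si]$. This applies to the supertraces and to $h_M$.

By (\ref{hshift}) and finiteness of $\X_I$, there are $m\neq m'$ with $h_M(\si+m)-h_M(\si+m')\in\Z+\Z\si$. Hence $h_M$ has degree at most $2$, and its nonconstant coefficients are rational. Finally, the degree bound holds for the $u_j$ by Lemma \ref{lattice}(3), and then for all $u$ by (\ref{reduce}).
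\end{proof}

From now on $\si$ is a variable, and $F_M=q^{\mu_M}y^{\la_M}Z_M$ for $M\in\X_I$. The identities obtained so far are polynomial identities in $\si$. Proposition \ref{crossing} now says that the continuation of $F_M$ across a wall is a rational combination of the $F_{M'}$ with $k_{M'}=k_M$. Equation (\ref{shift}) says that
\begin{align}\label{shift2}
F_{M^\theta}=F_M|[1,0].
\end{align}

\section{Jacobi Invariance of Supertrace Functions}\label{sec.jacobi}

\begin{defn}
A \emph{Jacobi block of type $(k,d)$} is a function $F(\tau,z,\si|u)$ which is linear in $u\in V^0$, vanishes for odd $u$, is meromorphic in $(\tau,z)$, and is polynomial in $\si$ of degree at most $\D(u)+d$. It is required to satisfy (\ref{B1}), and to satisfy (\ref{B2}) with the operator on the left replaced by $\delta_2+\si\delta_1+k\si^2/2$.
\end{defn}

The series $F_M$ satisfy these equations formally, with $k=k_M$. The equations say that $\widehat F(\tau;\si,\beta)=e^{\pi ik\si z}F(\tau,z,\si)$, where $z=\si\tau+\beta$, solves (\ref{B1}) and (\ref{B2}) for fixed $(\si,\beta)$. Direct substitution gives
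\begin{align}\label{hat}
\begin{split}
\widehat{F|A}(\tau;\si,\beta|u)&=\widehat F\big(A\tau;(\si,\beta)A^{-1}\big|\ga^{-L_{[0]}}u\big),\\
\widehat{F|[l,m]}(\tau;\si,\beta|u)&=e^{\pi ik(\beta l-\si m-lm)}\widehat F(\tau;\si+l,\beta+m|u).
\end{split}
\end{align}
By Lemma \ref{covariance}, both operations preserve the Jacobi blocks of type $(k,d)$.

\begin{lemma}\label{finite}
Fix $(k,d)$ and write $F(u_j)=\sum_m\si^mX_{j,m}$. There is a finite list $Y=(Y_a)$ of derivatives of the $X_{j,m}$, containing the $X_{j,m}$ themselves, such that every formal or analytic solution satisfies
\begin{align}\label{system}
\delta_1Y=C^{(1)}Y,\qquad\delta_2Y=C^{(2)}Y.
\end{align}
Here $C^{(i)}_{ab}\in\RR$ has weight $w_a+i-w_b$, for certain integers $w_a$.
\end{lemma}

\begin{proof}
Give $X_{j,m}$ weight $\D(u_j)+d-m$. The coefficients of the powers of $\si$ in
\[
(\delta_2+\si\delta_1+k\si^2/2-C)\,(F(u_j))_j=0
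\]
are homogeneous linear differential equations. They present a graded module $\mathcal M$ over $\RR\langle\delta_1,\delta_2\rangle$. We must show that $\mathcal M$ is finitely generated over $\RR$. By the graded Nakayama lemma it suffices to show that $\mathcal M/\RR_{>0}\mathcal M$ is finite dimensional.

This quotient is a finite module over the polynomial ring $\F[\delta_1,\delta_2]$. Modulo $\RR_{>0}$ we have $C_{ij}=e_{ij}\si^{\D(u_i)+2-\D(u_j)}$ for a constant matrix $e$. At a point $(\xi_1,\xi_2)$ of the support, the reduced equations have a nonzero solution polynomial in $\si$. Hence
\[
\det\big(\xi_2+\si\xi_1+\si^2(k/2-e)\big)=0
\]
identically in $\si$. The determinant is a product of factors $\xi_2+\si\xi_1+\kappa\si^2$, so $\xi_1=\xi_2=0$. The support is at most one point, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\textup{(2)--(4)}]
Let $M\in\X_I$ and let $s$ be an endpoint of $I$. By Proposition \ref{rational}, the vector $Y$ attached to $F_M$ is $q^{\mu_M}y^{\la_M}$ times a power series in $q^{1/N}$ with coefficients rational in $\zeta$. At fixed $\zeta$ we have $q\partial_q=\delta_2+s\delta_1$. So (\ref{system}) gives an equation with a regular singularity at $q=0$, whose coefficients are holomorphic in the parameter $\zeta$ for $\zeta\neq0$ and $\zeta^N\neq1$. By the usual majorant argument the series converges for small $q$, locally uniformly in $\zeta$.

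A local solution of (\ref{system}) continues along every path avoiding $\mathcal P$. The sum therefore extends to the convex strip $\{\Imm z/\Imm\tau\in I\}$. After division by $q^{\mu_M}y^{\la_M}$ it is periodic under a lattice of real translations of $(\tau,z)$. It thus has an absolutely convergent Fourier expansion on the strip, and this expansion is $Z_M$.

The expansion at the wall converges near every point of $|\zeta|=1$ with $\zeta^N\neq1$. So through each gap between the poles on the wall, $F_M$ continues to the same function, namely the combination given by Proposition \ref{crossing}. Repeating this at successive walls gives a single valued function on the complement of $\mathcal P$.

Let $x=z-(n\tau+n')/N$ define a component of $\mathcal P$. By the weights in Lemma \ref{finite}, the functions $x^{w_a}Y_a$ satisfy a system in $z$ with a simple pole at $x=0$. They have moderate growth, so they are meromorphic. With (\ref{reduce}) this proves (2).

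Part (3) follows from (\ref{shift2}), its analogue for $\theta^{-1}$, and Proposition \ref{crossing}. For (4), $F_M$ is a Jacobi block of type $(k_M,d)$, and by Lemma \ref{finite} and (\ref{reduce}) these form a finite dimensional space.
\end{proof}

The next proposition completes the proof of Theorem \ref{thmA}. It uses the Galois argument of Anderson and Moore \cite{AM88}, see also \cite{DLM00}.

\begin{prop}
For every chamber $I$ and every $M\in\X_I$ one has $\mu_M\in\Q$.
\end{prop}

\begin{proof}
The supercharacter of $M$ may vanish, so we use ordinary traces. Lemma \ref{recursion} and (\ref{reduce}) hold for these once $y^{-\al}$ is replaced by $-y^{-\al}$ for odd $a$. For odd $a$ the case $\al=0$ is then no longer exceptional. By Lemma \ref{lattice}(3) the traces lie in a finitely generated $\F[\si]$-algebra. We may therefore specialise $\si$ to some $\si_0\in I\cap\Q$ and put $y=q^{\si_0}$.

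Consider the relations (\ref{B1}) with $a=a^i$, together with (\ref{B2}). Their multipliers are now roots of unity, so as in Lemma \ref{covariance} they are invariant under a subgroup of finite index in $SL_2(\Z)$. By (\ref{reduce}) their solution space is finite dimensional and their formal solutions converge on $\HH$. Put
\[
\mu=h_M(\si_0)-c/24,\qquad\psi=\sum(\dim M_{n,j})\,q^{n+\si_0j}.
\]
We conclude that the $SL_2(\Z)$-translates of $q^\mu\psi$ span a finite dimensional space. Conjugating $V$ by $\iota\in\aut\C$ gives the same for $q^{\iota\mu}\psi$.

Hence all the functions $\exp(2\pi i(\iota\mu-\mu)A\tau)$ lie in a field finitely generated over $\C$. If $\iota\mu\neq\mu$, infinitely many of them are algebraically independent, since they have essential singularities at distinct points. So $\mu$ is fixed by $\aut\C$. Thus $\mu$ and $\mu_M$ are rational.
\end{proof}

\section{Relatively Rational Vertex Algebras}\label{sec.rational}

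In this section $V$ is rational relative to $J$, and $F$ is the column vector $(F_M)_{M\in\X}$.

\subsection{Modular Invariance up to a Unipotent Factor}

\begin{prop}\label{basis}
For generic $\si\in I_0$ and real $\beta$, the functions $\widehat F_M$ form a basis of the blocks at $(\si,\beta)$.
\end{prop}

\begin{proof}
They are independent because the supertraces on the tops are. Let $\tau\to i\infty$ with $z=\si\tau+\beta$. Then $P_\al\to f_\al$ for $\al\neq0$, and $\partial_wP_0\to-f_0$, in the notation of (\ref{zhurel}). So the quotient of the even part of $V^0$ by the limits of the relations (\ref{B1}) is a quotient of the even part of $\zhu_\si(V)$ modulo supercommutators. By semisimplicity its dimension is at most $|\X|$.

The reduction (\ref{reduce}) does not raise weight. So for large $\D$, finitely many limit relations already cut the even part of $V^0_{\leq\D}$ down to dimension at most $|\X|$. By semicontinuity of rank, the same holds at some finite $\tau$. A block is determined by its values on the $u_j$ at one point, and the result follows.
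\end{proof}

Choose vectors $v_M\in V^0$, defined over $\F$, such that the matrix of supertraces of their zero modes on the tops has nonzero determinant in $\F[\si]$. This determinant is the leading coefficient of $\det(F_M(v_{M'}))$.

\begin{prop}\label{unipotent}
There are an integer $m_0>0$, a nilpotent rational matrix $\Xi$, and a representation $\rho$ of $SL_2(\Z)$, such that $G=e^{-\si\Xi}F$ satisfies
\[
G|A=\rho(A)G\quad\text{and}\quad G|[l,m]=G\quad\text{for }l,m\in m_0\Z.
\]
The $(M,M')$ entries of $\Xi$ and $\rho$ vanish unless $k_M=k_{M'}$.
\end{prop}

\begin{proof}
Choose $m_0$ with $m_0k_M\in2\Z$ and $m_0\la_M\in\Z$ for all $M$. By (\ref{hat}) the group $SL_2(\Z)\ltimes(m_0\Z)^2$ acts on each finite dimensional space of Jacobi blocks of type $(k_M,d)$. The characters of $(m_0\Z)^2$ that occur form a finite $SL_2(\Z)$-stable set, so they have finite order. After enlarging $m_0$ we may assume that $(m_0\Z)^2$ acts unipotently. By Theorem \ref{thmA}(3) we have $F|[m_0,0]=e^{m_0\Xi}F$, with $\Xi$ as stated. Then $G$ is invariant under $(m_0\Z)^2$, and hence so is $G|A$. Their components are Jacobi blocks.

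By Proposition \ref{basis} and Cramer's rule, $G|A=UG$ for a matrix $U$ rational in $\si$, with coefficients meromorphic in $(\tau,z)$. This holds first for generic $\si\in I_0$ and real $\beta$, and then everywhere by the identity theorem. The differential equation gives
\[
\big(\delta_2+\si\delta_1+\tfrac12(k_M-k_{M'})\si^2\big)U_{M,M'}=0.
\]
Expand $U_{M,M'}=\sum_{l\leq l_0}U_l(\tau,z)\si^l$ at $\si=\infty$. The leading term shows that $U_{M,M'}=0$ unless $k_M=k_{M'}$.

In the remaining case $\delta_2U_l+\delta_1U_{l-1}=0$, and each $U_l$ has period $m_0$ in $z$. Suppose $U_l$ is independent of $z$. Then $U_{l-1}$ is affine in $z$ and periodic. So it too is independent of $z$, and $U_l$ is constant. By descending induction $U$ is a rational function of $\si$ alone. Invariance under $[m_0,0]$ makes it periodic, hence constant. Put $\rho(A)=U$.
\end{proof}

It remains to show that $\ker\rho$ is a congruence subgroup and that $\Xi=0$. We use two known results. Modular forms are allowed poles at the cusps.

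\begin{thm}[{\cite[Section 7.3]{CDT25}}]\label{CDT}
Let $f\in\Z((q^{1/m}))$ be holomorphic on $\HH$. Suppose its $SL_2(\Z)$-transforms in some integer weight span a finite dimensional space of Laurent series in a fractional power of $q$. Then $f$ is a modular form for a congruence subgroup.
\end{thm}

To match the normalisation of \cite{CDT25}, one replaces $\tau$ by $m\tau$ and multiplies by a suitable congruence form.

\begin{thm}[{\cite{Ser73}, \cite[Sections 3.2 and 4.4]{Kat73}}]\label{SK}
Let $p\geq5$ be a prime not dividing $m$, and let $\mathfrak p$ be a prime of $\overline\Q$ above $p$. Suppose two modular forms for $\Gamma(m)\cap\Gamma_0(p)$ have $\mathfrak p$-integral $q$-expansions with the same nonzero reduction modulo $\mathfrak p$. Then their weights are congruent modulo $p-1$.
\end{thm}

\subsection{The Congruence Property}

For $\bx=(s,\beta)\in\Q^2\setminus\frac1N\Z^2$, put $z=s\tau+\beta$ and
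\[
G_M^\bx(\tau,\eps|u)=e^{\pi ik_Msz}\,G_M(\tau,z,s+\eps|u).
\]
Define $F^\bx$ in the same way. These functions are polynomial in $\eps$ and holomorphic on $\HH$. By the expansions in chambers and at walls, they are Laurent series in a fractional power of $q$. Proposition \ref{unipotent} gives
\begin{align}\label{torsion}
G^{\bx A^{-1}}\big(A\tau,\ga\eps\,\big|\,\ga^{-L_{[0]}}u\big)=\rho(A)\,G^\bx(\tau,\eps|u).
\end{align}
It also shows that, for $\bx$ of bounded denominator, $G^\bx$ depends only on $\bx$ modulo a lattice $m_1\Z^2$.

Fix $\si_0\in I_0\cap\Q$ and $\bx=(\si_0,0)$. For homogeneous $u$ defined over $\F$, consider the coefficient of $\eps^l$ in $G_M^\bx(u)$. By (\ref{torsion}), its transforms in weight $\D(u)-l$ span a space as in Theorem \ref{CDT}. The same holds for its conjugates under $\aut\C$, which are the corresponding functions for the conjugates of $V$. Its Fourier coefficients lie in a finitely generated group by Lemma \ref{lattice}(3). So by Lemma \ref{conj} and Theorem \ref{CDT} it is a congruence modular form.

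Apply this to the homogeneous components of the vectors $v_M$. Since $\det(G_M^\bx(v_{M'}))\neq0$, equation (\ref{torsion}) shows that $\rho$ is trivial on some $\Gamma(m)$ whose elements fix $\bx$ modulo $m_1\Z^2$. Consequently
\begin{align}\label{inv}
G^\bx\big(A\tau,\ga\eps\,\big|\,\ga^{-L_{[0]}}u\big)=G^\bx(\tau,\eps|u)\qquad\text{for all $A\in\Gamma(m)$ and $u\in V^0$}.
\end{align}

\subsection{Removal of the Unipotent Factor}

We now use traces of a cyclic permutation on $M^{\otimes p}$. Bantay \cite{Ban03} used such traces to study the Galois action in rational theories.

\begin{proof}[Proof of Theorem \ref{thmB}]
We must show that $\Xi=0$. Keep $\bx=(\si_0,0)$ and $m$ as above, and write $\si=\si_0+\eps$. Let $u\in V^0$ be even, of weight $\D$, and defined over $\F$. Let $Q$ act on $M_{n,j}$ by $q^{h_M(\si_0)-c/24+n+\si_0j}$, so that $F_M^\bx(u)=\str_Mu_0Q$. For a prime $p\nmid m$ put
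\[
\Phi_M=\sum_{r_1+\dots+r_p=0}\str_M\big(u_{r_1}Q\,u_{r_2}Q\cdots u_{r_p}Q\big),\qquad
\Psi=e^{-\si\Xi}\Phi=\Psi_0+\eps\Psi_1+\cdots.
\]

\emph{Step 1: the components of $\Psi_1$ are modular of weight $p\D-1$ for $\Gamma(m)\cap\Gamma_0(p)$.}
Put $X(w)=\sum_ru_re^{-rw}$. Since $M$ is an untwisted $V^0$-module and $Qu_rQ^{-1}=q^{-r}u_r$, Zhu's recursion \cite[Section 4]{Z96} applies to $\str_MX(w_1)\cdots X(w_p)Q$. It expresses this series as a finite combination of functions $F_M^\bx(v)$. The coefficients are independent of $M$, and are polynomials in Eisenstein series and the $\partial^nP_0(w_i-w_j)$. The sum is a symmetric elliptic function of the $w_i$ with poles only on the diagonals, and its iterated Laurent expansion is $F_M^\bx(Y[u,w_1]\cdots Y[u,w_p]\vac)$.

Let $H(\tau,\eps;w)$ be $e^{-\si\Xi}$ times the vector of these functions. By (\ref{inv}),
\[
H(A\tau,\ga\eps;w/\ga)=\ga^{p\D}H(\tau,\eps;w)\qquad\text{for }A\in\Gamma(m).
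\]
Now $\Psi$ is the value of $H(p\tau,\eps;w)$ at $w_l=2\pi il\tau$, $l=1,\dots,p$. If $A\in\Gamma(m)\cap\Gamma_0(p)$, then $pA\tau=A'(p\tau)$, where $A'=\left(\begin{smallmatrix}a&pb\\c/p&d\end{smallmatrix}\right)\in\Gamma(m)$ has the same factor $\ga$. Moreover $\ga\cdot lA\tau\equiv la\tau$ modulo $\Z+\Z p\tau$, so the points $w_l$ are only permuted. Hence $\Psi(A\tau,\ga\eps)=\ga^{p\D}\Psi(\tau,\eps)$. The recursion also shows that $\Psi$ is holomorphic on $\HH$ with at most exponential growth at the cusps. This proves the claim.

\emph{Step 2: a congruence.}
By Lemma \ref{lattice}(2) there is a finitely generated ring $R\subset K$, independent of $p$, such that all degree zero products of modes of $u$ have eigenvalues in $\overline R$. The terms of $\Phi_M$ are indexed by sequences of $p$ intermediate degrees, and are unchanged by rotation of the sequence. Nonconstant sequences therefore contribute multiples of $p$. Constant sequences contribute $\str_{M_\nu}u_0^p\equiv(\str_{M_\nu}u_0)^p$. Thus
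\begin{align}\label{cong}
\Phi_M\equiv F_M^\bx(u)^p\pmod{p\overline R}.
\end{align}

Both sides have coefficients in $\F[\si]$, the left side by the recursion of Step 1. Choose a finitely generated ring $R_0\subset\F$ and a monic $P\in R_0[\si]$ such that the elements of $R$ are integral over $R_0[\si,1/P]$. Let $R_0$ also contain $\si_0$ and the entries of $\Xi$ and $e^{-\si_0\Xi}$. An element of $\overline R\cap\F[\si]$ becomes integral over $R_0[\si]$ after multiplication by a power of $P$. As $P$ is monic, the element lies in $\overline{R_0}[\si]$.

So (\ref{cong}) holds modulo $p\overline{R_0}[\eps]$, where its right side has no term linear in $\eps$. Put $g=G^\bx(\tau,0|u)$. Taking $p$-th powers componentwise, and using that $\Xi$ is rational, we find for large $p$
\[
\Psi_1\equiv-\Xi e^{-\si_0\Xi}F^\bx(\tau,0|u)^p\equiv-(\Xi g)^p\pmod{p\overline{R_0}}.
\]

\emph{Step 3: comparison of weights.}
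Suppose some component of $\Xi g$ has a nonzero Fourier coefficient. Adjoin this coefficient and its inverse to $R_0$, and apply a homomorphism $\overline{R_0}\to\overline\Q$. This preserves modularity, because spaces of forms for $\Gamma(m)\cap\Gamma_0(p)$ have bases with rational coefficients. For large $p$ we obtain forms of weights $p\D-1$ and $p\D$ with the same nonzero reduction. This contradicts Theorem \ref{SK}.

Hence $\Xi F(\tau,\si_0\tau,\si_0|u)=0$ for all $u$ and all rational $\si_0\in I_0$. By continuity the same holds for generic $\si_0$, and Proposition \ref{basis} gives $\Xi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Choose a generic $\beta\in I_0$ such that $y=e^{2\pi i\beta}$ is transcendental. The points $(\beta,0)$ and $(0,\beta)$ lie in one $SL_2(\Z)$-orbit. By Proposition \ref{basis}, Lemma \ref{covariance} and Theorem \ref{thmB}, the functions $F_M(\tau,\beta,0|u)$ form a basis of the blocks at $(0,\beta)$.

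The computation of Lemma \ref{recursion} shows that $\str_Eu_0y^Jq^{L_0-c/24}$ formally solves (\ref{B1}) and (\ref{B2}) at this point. By (\ref{reduce}) it solves a system with a regular singularity at $q=0$, so it converges and is a block. Taking $u=\vac$ gives the required identity at our value of $y$, with complex numbers $r_M$. Comparing powers of $q$ turns the identity into a linear system for the $r_M$. By Proposition \ref{rational} its coefficients lie in $\Q(y)$, so it has a solution in $\Q(y)$.
\end{proof}

\section{Currents and the Symplectic Fermions}\label{sec.examples}

\subsection{The Case of a Current}

Let $h$ be a current as in the introduction, rescaled so that $J=h_0$ has integer eigenvalues, and take $h$ to be defined over $\F$. Li's operator $\D(\si h,x)$ \cite{Li96} identifies untwisted modules with twisted ones. It replaces $u_0$ by $(e^{\si h_{[1]}}u)_0$ for $u\in V^0$, and $L_0$ by
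\[
L_0+\si(h_0-\varkappa/2)+k\si^2/2.
\]
Under this identification the simple $I_0$-modules correspond to the irreducible $h$-stable modules of \cite{AE19}. Therefore $k_M=k$ and
\[
F_M(\tau,z,\si|u)=F^h_M(\tau,z|e^{\si h_{[1]}}u).
\]

By Lemma \ref{lattice}(1), every $I_0$-module corresponds to an admissible module for the conformal vector $\om-sTh$, for any rational $s\in I_0$. Suppose $V$ is rational relative to $h$, in the sense that all admissible modules for this conformal vector are completely reducible when $s$ is small. Then $B_{I_0}$ is semisimple and Theorem \ref{thmB} applies. Put $\si=0$ and use
\[
e^{-czh_{[1]}}\ga^{-L_{[0]}}=\ga^{-L_{[0]}}e^{-czh_{[1]}/\ga}.
\]
We obtain (\ref{AE}) as an identity of meromorphic functions on $\HH\times\C$, with no hypothesis on the characters.

\subsection{The Symplectic Fermions}

Let $V$ be the symplectic fermion algebra of central charge $-2$. It is generated by odd vectors $\psi^\pm$ of weight $1$, to which we give charges $\pm1$. It is not rational and has no even current. The quotient in (H1) is one dimensional, so $\dim B_{I_0}\leq1$. There is a twisted Fock module $M$ with $h_M=\si(\si-1)/2$ \cite{Kau00}. Hence $V$ is rational relative to $J$ and $\X=\{M\}$. We read off $k_M=1$, $\la_M=-\frac12$, $\mu_M=\frac1{12}$, and
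\[
\chi_M=q^{1/12}y^{-1/2}\prod_{n\geq1}(1-yq^{n-1})(1-y^{-1}q^n).
\]
Theorem \ref{thmB} extends the classical transformation law of this product to all insertions. The first nontrivial one is
\[
F_M(\widetilde\om)=(\delta_2+\si\delta_1+\si^2/2)\chi_M.
\]
The character of $V$ itself is $\chi_M/(y^{-1/2}-y^{1/2})$, which is not a Jacobi form. So the coefficients in Corollary \ref{corC} must in general be allowed to depend on $y$.

\end{document}
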